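# Constant rank and Liouville theorems for the special Lagrangian equation: the sharp spectral condition and singular solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the constant rank theorem of Ogden and Yuan in two ways. For smooth solutions we find the sharp condition on the Hessian under which it holds. We also prove constant rank and splitting for viscosity solutions, which need not be $C^1$. We then extend the Ogden–Yuan Liouville theorem to viscosity solutions, a problem left open by Mooney and Shankar. For $C^{1,1}$ solutions we show that it holds at and strictly below the Ogden–Yuan threshold.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and connected. We study
$$F(D^2u):=\sum_{i=1}^n\theta_i=\Theta,\qquad \theta_i=\arctan\lambda_i, \tag{1}$$
where $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $D^2u$ and $\Theta$ is constant. We write $D^2u\ge A$ if $u-\frac12x\cdot Ax$ is locally convex. Every result below has a counterpart for upper bounds, obtained by considering $-u$.

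### Known results

Ogden and Yuan [OY, Theorem 1.1] proved that if $u$ is smooth, $\theta_1\ge(\Theta-\pi)/n$, and $\theta_1$ attains its minimum, then $\theta_1$ is constant. If the inequality is strict, the Hessian splits. This theorem, like the general constant rank theorems [CGM, BG, SW, BIS], concerns classical solutions.

An entire smooth solution is known to be quadratic in each of these cases:

- $u$ is convex [Y1], or more generally $\lambda_1\ge-1/\sqrt3-\varepsilon(n)$ ([WY], see also [D]);
- $|\Theta|>(n-2)\pi/2$ [Y2];
- $n\le4$ and $\lambda_1$ is bounded below [Y1, NV2];
- $\inf\theta_1>(\Theta-\pi)/n$ [OY, Theorem 1.2].

Nonflat graphical special Lagrangian cones exist when $n=5$ [BOS].

For viscosity solutions of subcritical phase, the known Liouville theorems come from regularity theorems. They cover convex solutions [CSY], and solutions with
$$\theta_1\ge\frac{\Theta-\pi/2}{n-1},\qquad -(n-2)\frac\pi2<\Theta<\frac\pi2$$
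(Mooney and Shankar [MSh, Theorem 1.4]). This bound is strictly larger than $(\Theta-\pi)/n$. Just below it there are local solutions that are not $C^1$ and whose gradient graphs are not minimal [MSa; MSh, Theorem 1.2]. For this reason Mooney and Shankar write that "it is unclear how to generalize Ogden and Yuan's theorem to entire viscosity solutions." Fan [F] recovers minimality under additional Sobolev assumptions.

### New results

Put $\phi_j=\theta_j-\theta_1$, so that $0=\phi_1\le\dots\le\phi_n<\pi$. Consider the conditions

**(C)** $\phi_n\le\frac\pi2$, or else $\phi_{n-1}<\frac\pi2<\phi_n$ and $\sum_j\tan\phi_j\le0$;

**(C°)** $\phi_{n-1}<\frac\pi2$, and either $\phi_n\le\frac\pi2$ or $\sum_j\tan\phi_j<0$.

Among such vectors $\phi$, (C) defines a relatively closed set $\mathcal C$, and (C°) defines a relatively open subset of it.

**Theorem 1 (sharp constant rank theorem).** *Let $u$ be a smooth solution of (1) in $\Omega$, and suppose $\lambda_1$ attains its minimum $a$ over $\Omega$ at $x_0$.*

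*(a) If (C) holds in $\Omega$, then $D^2u-aI$ has constant rank.*

*(b) If (C°) holds at the single point $x_0$, then $(D^2u-aI)e\equiv0$ in $\Omega$ for every $e\in\ker(D^2u(x_0)-aI)$.*

*(c) Conversely, let $H$ be any symmetric matrix violating (C). There is an analytic solution near $0$ with $D^2u(0)=H$ and $D^2u\ge\lambda_1(H)I$, for which the rank of $D^2u-\lambda_1(H)I$ is not constant near $0$. If $\lambda_1(H)$ is simple, then $\lambda_1(D^2u)$ has a strict minimum at $0$.*

The Ogden–Yuan hypothesis says that $\sum\phi_j\le\pi$. Since $\tan$ is strictly superadditive on $(0,\pi/2)$, it implies (C). It implies (C°) unless $\sum\phi_j=\pi$ and exactly two of the $\phi_j$ are nonzero. So the Hessian splits in their borderline case too, unless $D^2u-aI$ has rank two.

For $n\ge4$, (C) is strictly weaker than their hypothesis. For example, $\phi=(0,\frac\pi4,\frac\pi4,\frac{7\pi}{12})$ satisfies (C°). In general, $\sum\phi_j$ can be close to $(n-1)\pi/2$, even with $\phi_n>\pi/2$.

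The next two theorems assume no regularity beyond the lower Hessian bound.

**Theorem 2 (constant rank for viscosity solutions).** *Let $u$ be a viscosity solution of (1) in $\Omega$ with $D^2u\ge A$, where $A$ is a constant symmetric matrix with $F(A)>\Theta-\pi$. Then there is a subspace $E\subset\mathbb R^n$ such that:*

- *$\partial_e(u-\frac12x\cdot Ax)$ is constant for each $e\in E$;*
- *on each open $\Omega'\Subset\Omega$ we have $D^2u\ge A+c\,\Pi$ for some $c>0$, where $\Pi$ is the orthogonal projection onto $E^\perp$.*

**Theorem 3 (Liouville theorem for viscosity solutions).** *If $\Omega=\mathbb R^n$ in Theorem 2, then $u$ is a quadratic polynomial.*

For $A=(\tan\gamma)I$, the hypothesis is $\gamma>(\Theta-\pi)/n$. Thus Theorem 3 extends [OY, Theorem 1.2] to viscosity solutions in its full range.

**Theorem 4 (below the threshold).** *Let $J\subset[-\frac\pi2,\frac\pi2]$ be a closed interval of length $2\ell<\pi$. There is $\varepsilon=\varepsilon(n,\ell)>0$ such that every solution $u\in C^{1,1}_{\rm loc}(\mathbb R^n)$ with all $\theta_i\in J$ and $\operatorname{dist}(\phi,\mathcal C)\le\varepsilon$ almost everywhere is quadratic.*

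*In particular, for each $\Theta>-(n-2)\pi/2$ there is $\varepsilon'=\varepsilon'(n,\Theta)>0$ such that every entire $C^{1,1}_{\rm loc}$ solution with*
$$\theta_1\ge\frac{\Theta-\pi}{n}-\varepsilon'$$
*is quadratic.*

This includes $2$-homogeneous solutions that are smooth away from the origin. Ogden and Yuan raised the possibility of a nontrivial such solution with $n=5$, $\Theta=0$ and $\min\lambda_1=-\tan(\pi/5)$. Theorem 4 rules it out.

The constant in Theorem 4 comes from compactness and is not explicit. We do not treat the borderline case $F(A)=\Theta-\pi$ of Theorems 2 and 3.

## 2. Tools

We use the following known facts.

**(T1)** [Y2, Lemma 2.1] The set of symmetric matrices $\{F\ge c\}$ is convex if $c\ge(n-2)\pi/2$.

**(T2)** Let viscosity solutions $u_k$ with phases $\Theta_k\to\Theta$ converge locally uniformly to $u$. Suppose $u$ has a second order Taylor expansion at $x_0$. Then, on some ball about $x_0$, the functions $u$ and $u_k$ (for large $k$) are analytic and $u_k\to u$ in $C^2$.

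This is Savin's small perturbation theorem [S], applied on a small ball to $u_k$ minus a quadratic solution close to the Taylor polynomial, followed by classical elliptic regularity. It has three consequences.

- By Alexandrov's theorem, a semiconvex solution is analytic on an open set $\mathcal R$ of full measure.
- If one blow-up of $u$ at $x_0$ is quadratic, then $u$ is smooth near $x_0$.
- If $u$ is entire and one blow-down $\lim R_k^{-2}u(R_k\,\cdot)$, $R_k\to\infty$, is quadratic, then $u$ is quadratic.

**(T3)** [B, L] If $g\in C^{1,1}$ has a local maximum at $y_0$ and $\tau>0$, then $D^2g\le\tau I$ on a set of positive measure in each neighborhood of $y_0$. In particular, a $C^{1,1}$ function solving (1) a.e. is a viscosity solution.

**(T4)** [HL] The gradient graph of a $C^{1,1}$ solution is area-minimizing. By the monotonicity formula, blow-ups and blow-downs of entire solutions with bounded Hessian are $2$-homogeneous, as in [Y1].

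## 3. Proof of Theorem 1

**Lemma 3.1.** *Let $1\le m<n$ and $\phi_{m+1}>0$. For symmetric matrices $X=(X_{jk})_{j,k>m}$, put*
$$Q(X)=\sum_{j,k>m}\cot\phi_j\,X_{jk}^2 .$$
*On trace-free matrices, $Q$ is nonnegative under (C) and positive definite under (C°). If $m=1$ and (C) fails, then $Q(X)<0$ for some trace-free diagonal $X$.*

*Proof.* Let $Q'$ be the part of the sum with $j<n$. If $\phi_{n-1}<\pi/2$, then $Q'$ is positive definite on trace-free matrices. If $\phi_n\le\pi/2$, all coefficients are nonnegative, and the claims follow.

Suppose $\phi_{n-1}<\pi/2<\phi_n$, and put $\tau=\sum_{m<j<n}\tan\phi_j$. For trace-free $X$, the Cauchy–Schwarz inequality gives
$$X_{nn}^2\le\tau\sum_{m<j<n}\cot\phi_j\,X_{jj}^2 .$$
Also $X_{nj}^2\le\tau\cot\phi_j\,X_{jn}^2$ for $m<j<n$. Hence $Q\ge(1-\tau|\cot\phi_n|)Q'$. The factor is nonnegative under (C) and positive under (C°).

If $m=1$ and (C) fails in this case, take $X_{jj}=\tan\phi_j$ for $j<n$ and $X_{nn}=-\tau$. Then $Q(X)=\tau(1-\tau|\cot\phi_n|)<0$.

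In the remaining case, $\phi_{n-1}\ge\pi/2$ and $\phi_n>\pi/2$, take $X=\operatorname{diag}(0,\dots,0,1,-1)$. ∎

Let $\mathcal Lg=\operatorname{tr}\big((I+(D^2u)^2)^{-1}D^2g\big)$. At a point where $D^2u$ is diagonal, put $c_i=\cos\theta_i$ and $h_{ijk}=c_ic_jc_ku_{ijk}$. In this section, Greek indices run from $1$ to $m$.

**Lemma 3.2.** *Where $\lambda_m<\lambda_{m+1}$, the function $\psi=\theta_1+\dots+\theta_m+\mathrm{const}$ is smooth and satisfies*
$$\sum_{j>m}h_{\alpha jj}=-c_\alpha\psi_\alpha,\qquad \mathcal L\psi=-2\sum_\alpha\sum_{j>m}\sum_{k=1}^n\cot(\theta_j-\theta_\alpha)\,h_{\alpha jk}^2. \tag{2}$$

*Proof.* Differentiating (1) gives $\sum_ih_{iik}=0$. Since $c_k\psi_k=\sum_\beta h_{\beta\beta k}$, the first identity follows.

For smooth $\chi:\mathbb R\to\mathbb R$ we have the standard formula
$$\partial_{kk}\operatorname{tr}\chi(D^2u)=\sum_i\chi'(\lambda_i)u_{iikk}+\sum_{i,j}\frac{\chi'(\lambda_i)-\chi'(\lambda_j)}{\lambda_i-\lambda_j}u_{ijk}^2,$$
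where the quotient means $\chi''(\lambda_i)$ if $\lambda_i=\lambda_j$. For $\chi=\arctan$ the quotient is $-(\lambda_i+\lambda_j)c_i^2c_j^2$. So (1) gives
$$c_\alpha^2\,\mathcal Lu_{\alpha\alpha}=2\sum_{j,k=1}^n\lambda_jh_{\alpha jk}^2.$$
Now take $\chi=\arctan$ near $\lambda_1,\dots,\lambda_m$ and $\chi=0$ near the other eigenvalues. The terms with $j\le m$ cancel, leaving
$$\mathcal L\psi=2\sum_\alpha\sum_{j>m}\sum_k\Big(\lambda_j+\frac{1+\lambda_j^2}{\lambda_\alpha-\lambda_j}\Big)h_{\alpha jk}^2 .$$
The bracket equals $-\cot(\theta_j-\theta_\alpha)$. ∎

**Proof of (a) and (b).** Let $m$ be the multiplicity of $a$ at $x_0$. If $m=n$, then (1) forces $D^2u\equiv aI$. Otherwise put
$$\psi=\sum_\alpha(\theta_\alpha-\arctan a)\ge0,$$
so that $\psi(x_0)=0$. Under either hypothesis, (C) holds near $x_0$.

A nonnegative $C^2$ function $g$ satisfies $|Dg|^2\le Cg$ locally, with $C$ controlled by its $C^2$ norm. As in [BG], apply this to $g=u_{ee}-a$ for all unit vectors $e$. At a given point, $g\le C\psi$ if $e$ lies in the span of the first $m$ eigenvectors. Polarization gives $h_{\alpha\beta k}^2\le C\psi$.

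Put $X^\alpha=(h_{\alpha jk})_{j,k>m}$. Since $\cot(\theta_j-\theta_\alpha)\ge\cot\phi_j$, (2) gives
$$\mathcal L\psi\le C\psi-2\sum_\alpha Q(X^\alpha),\qquad |\operatorname{tr}X^\alpha|\le|D\psi|. \tag{3}$$
Apply Lemma 3.1 to the trace-free part of the bounded matrix $X^\alpha$. We get $\mathcal L\psi\le C(\psi+|D\psi|)$ near $x_0$. By the strong maximum principle, $\psi\equiv0$ near $x_0$.

In case (a) this argument applies at every point where $\lambda_1=a$. So the rank is locally constant, and hence constant.

In case (b), (3) and Lemma 3.1 now give $X^\alpha=0$ near $x_0$, and also $h_{\alpha\beta k}=0$. Thus $N=D^2u-aI$ has constant rank near $x_0$, and each $\partial_kN$ vanishes on $\ker N$. For a smooth section $e(x)$ of $\ker N$, we get $N\partial_ke=-(\partial_kN)e=0$. So $\ker N$ is constant near $x_0$. By analyticity, $Ne\equiv0$ in $\Omega$ for each $e\in\ker N(x_0)$.

**Proof of (c).** We use the Cauchy–Kovalevskaya theorem, in the spirit of [NV1, WdY]. We may assume that $H$ is diagonal. We may also assume that $\lambda_1(H)$ is simple: delete its extra copies, and at the end add $\frac12\lambda_1(H)|x''|^2$ in the deleted variables $x''$.

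Let $\Theta=F(H)$, and let $\mathcal L_0$ be $\mathcal L$ with coefficients frozen at $H$. Near $H$, equation (1) can be solved for $u_{nn}$. Hence, if $p$ is analytic with $D^2p(0)=H$ and $F(D^2p)-\Theta=O(|x|^d)$, $d\geq1$, then the solution with the Cauchy data of $p$ on $\{x_n=0\}$ equals $p+O(|x|^{d+2})$.

Take the diagonal $X$ of Lemma 3.1, and apply this with $d=2$ to
$$p=\tfrac12x\cdot Hx+\tfrac12x_1\sum_{j>1}(1+\lambda_j(H)^2)X_{jj}x_j^2 .$$
The resulting solution $u^0$ has $D\theta_1(0)=0$. By (2), it has $\mathcal L\theta_1(0)=-2c_1^2Q(X)>0$. So
$$\lambda_1(D^2u^0)=\lambda_1(H)+q(x)+O(|x|^3)$$
for a quadratic form $q$ with $\mathcal L_0q>0$. Choose $\mu>0$ so that $q_0=\mu|x|^2-q$ satisfies $\mathcal L_0q_0=0$.

There is a quartic form $p_4$ with $\partial_{11}p_4=q_0$ and $\mathcal L_0p_4=0$. Indeed, if a quartic form $\tilde p$ has $\partial_{11}\tilde p=q_0$, then $\mathcal L_0\tilde p=r_0(x')+x_1r_1(x')$, where $x'=(x_2,\dots,x_n)$. Subtract $s_0(x')+x_1s_1(x')$, where the $s_i$ are forms with $\mathcal L_0s_i=r_i$.

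Now apply the construction to $u^0+p_4$ with $d=3$. The resulting solution satisfies
$$\lambda_1(D^2u)=\lambda_1(H)+\mu|x|^2+O(|x|^3).\qquad∎$$

**Remark.** For $n\ge3$, Theorem 1 determines the values $\gamma$ that can occur as an interior minimum of a nonconstant $\theta_1$. Any value of $\theta_1$ satisfies $\gamma>-\pi/2$ and $\Theta<\gamma+(n-1)\pi/2$. Subject to this, $\gamma$ occurs exactly when $\gamma<\min\{0,(\Theta-\pi)/n\}$. Indeed, in that range one can choose $\phi_2,\dots,\phi_n\in(0,\frac\pi2-\gamma)$ with sum $\Theta-n\gamma$ and with two of them above $\pi/2$, so (c) applies. Outside that range, (a) applies.

## 4. Proof of Theorem 4

We first rotate as in [Y1]. Let $\beta$ be the midpoint of $J$. The map $\bar x=\cos\beta\,x+\sin\beta\,Du$ is the gradient of a function whose Hessian eigenvalues are $\cos(\theta_i-\beta)/\cos\theta_i\ge\cos\ell$. So it is a locally bi-Lipschitz bijection of $\mathbb R^n$.

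As a function of $\bar x$, the map $-\sin\beta\,x+\cos\beta\,Du$ has a symmetric Jacobian with eigenvalues $\tan(\theta_i-\beta)$. It is therefore the gradient of an entire solution with the same $\phi$. So we may assume $J=[-\ell,\ell]$.

Let $\mathcal S^n_\varepsilon$ be the class of $C^{1,1}$ solutions on $\mathbb R^n$, of any phase, with $|\theta_i|\le\ell$ and $\operatorname{dist}(\phi,\mathcal C)\le\varepsilon$ a.e. Modulo affine functions, sequences in this class subconverge in $C^1_{\rm loc}$. By (T2) the Hessians converge a.e., so the constraints pass to limits.

**Step 1: every member of $\mathcal S_0^n$ is quadratic.** We use induction on $n$, the case $n=1$ being trivial. If the claim fails, blowing down gives a nonquadratic $2$-homogeneous member. Following Federer's dimension reduction, choose such a member $u$ for which the largest subspace $V$ of translations preserving $D^2u$ has maximal dimension.

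Then $u$ is smooth outside $V$. Otherwise, a blow-up at a singular point $x_0\notin V$ would be a nonquadratic homogeneous member whose Hessian is invariant under $V+\mathbb Rx_0$.

If $V$ is a hyperplane, the Hessian is constant on each side of $V$. The two values differ by a matrix of rank at most one. They are equal by strict monotonicity of $F$, a contradiction.

So $\mathbb R^n\setminus V$ is connected. On this set $\lambda_1$ attains a minimum $a$, because it takes all its values on the unit sphere of $V^\perp$. By Theorem 1(a), the convex function $f=u-\frac a2|x|^2$ has $\det D^2f=0$ a.e.

By the area formula, $Df(\mathbb R^n)$ is a null set. Let $f^*$ be the Legendre transform of $f$. The set $Df(\mathbb R^n)$ lies in the convex set $\{f^*<\infty\}$ and contains its interior. Hence it lies in a hyperplane, and in suitable coordinates
$$u=\tfrac a2x_1^2+\tilde u(x_2,\dots,x_n).$$
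Deleting the smallest eigenvalue replaces each $\phi_j$ by $\phi_j-\phi_2$, which preserves (C). So $\tilde u\in\mathcal S_0^{n-1}$ is quadratic, a contradiction.

**Step 2: compactness.** Suppose each $\mathcal S^n_{1/k}$ has a nonquadratic member $u_k$. After blowing down, we may assume that $u_k$ is $2$-homogeneous. A subsequence converges to a member of $\mathcal S^n_0$, which is quadratic. By (T2), $u_k$ is smooth at $0$ for large $k$. Being $2$-homogeneous, it is then quadratic, a contradiction.

For the last assertion, take $J=[\gamma_1,\pi/2]$ with $-\pi/2<\gamma_1<(\Theta-\pi)/n$, and take $\varepsilon'$ small. The hypothesis gives $\sum\phi_j\le\pi+n\varepsilon'$, so $\operatorname{dist}(\phi,\mathcal C)\le n\varepsilon'$. ∎

## 5. A strong minimum principle for singular solutions

From now on, $u$ and $A$ are as in Theorem 2. We pass to a Legendre transform $w$. It may fail to solve the transformed equation on a set of positive measure, and on that set we linearize with a rank one operator. The key observation is that this operator annihilates $w$. Hopf's barrier argument therefore survives, provided balls are replaced by sections of $w$. The use of sections is modelled on [CG], and the use of difference quotients on [CC].

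Fix $\delta>0$ such that $A_0=A-\delta I$ satisfies $S:=\Theta-F(A_0)\le\pi$. Put
$$\Lambda=1/\delta,\qquad f=u-\tfrac12x\cdot Ax,\qquad U=f+\tfrac\delta2|x|^2 .$$
Let $\mathcal B\Subset\Omega$ be an open ball. If $\Omega=\mathbb R^n$, we also allow $\mathcal B=\mathbb R^n$. Define
$$w(y)=\max_{x\in\overline{\mathcal B}}\big(x\cdot y-U(x)\big).$$
Then $w\in C^{1,1}(\mathbb R^n)$, $0\le D^2w\le\Lambda I$, and the maximizer is $x=Dw(y)$. The set $\Omega^*=(Dw)^{-1}(\mathcal B)=\partial U(\mathcal B)$ is open. Call $y\in\Omega^*$ *good* if $Dw$ is differentiable at $y$, and write $M(y)=D^2w(y)$. Almost every point of $\Omega^*$ is good.

**Lemma 5.1.** *There is $\kappa=\kappa(A,\delta)>0$ with the following property. For each good $y$ there is a matrix $G(y)\ge0$ of trace one such that*
$$\operatorname{tr}G(y)\big(M(y')-M(y)\big)\ge0\quad\text{for every good }y', \tag{4}$$
$$\text{either}\quad G(y)\ge\kappa I\quad\text{or}\quad\operatorname{tr}G(y)M(y)=0. \tag{5}$$

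*Proof.* Put $\Gamma=(I+A_0^2)^{1/2}$ and $\Phi(M)=\frac{n\pi}2-F(\Gamma M\Gamma+A_0)$. For $M>0$ we have
$$\det\big(I+i(A_0+M^{-1})\big)=\det(I+iA_0)\,\frac{\det(\Gamma M\Gamma+A_0+iI)}{\det(\Gamma M\Gamma)} .$$
Take continuous arguments, and fix the constant by letting $M=tI$ with $t\to\infty$. This gives
$$F(A_0+M^{-1})=F(A_0)+\Phi(M).$$
By (T1), the set $\{\Phi\le S\}$ is convex. Also, $-D\Phi$ is positive definite everywhere.

We claim that at a good point $y$, with $M=M(y)$,
$$\Phi(M)\le S,\qquad\text{with equality if }M>0. \tag{6}$$
This is the touching argument of [CSY, MSh]; see also [MSa]. Let $x_0=Dw(y)$ and $\tau>0$. A quadratic with Hessian $M+\tau I$ touches $w$ from above near $y$. Its Legendre transform touches $U$ from below near $x_0$. Since $u$ is a supersolution, $\Phi(M+\tau I)\le S$.

If $M>\tau I$, a quadratic with Hessian $M-\tau I$ touches $w$ from below near $y$. In this case $\partial U(x_0)=\{y\}$, so $\partial U(x)$ is close to $y$ for $x$ close to $x_0$. Hence the Legendre transform of this quadratic touches $U$ from above near $x_0$, and $\Phi(M-\tau I)\ge S$. Letting $\tau\to0$ proves (6).

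If $M(y)>0$, let $G(y)$ be $-D\Phi(M(y))$ divided by its trace. Then (4) follows from (6) and convexity. The bound $G\ge\kappa I$ follows from compactness of $\{0\le M\le\Lambda I\}$.

Otherwise let $G(y)=\xi\otimes\xi$ for a unit vector $\xi\in\ker M(y)$. Then (4) holds because $M(y')\ge0$. ∎

Write $Lg=\operatorname{tr}(GD^2g)$ and $|\xi|_G^2=\xi\cdot G\xi\le|\xi|^2$. Note that $0\le Lw\le\Lambda$. Differential inequalities are understood almost everywhere, and no measurability of $G$ is needed.

**Weak maximum principle.** *Let $O\subset\Omega^*$ be bounded and open, and let $g\in C^{1,1}_{\rm loc}(O)\cap C(\overline O)$. If $g\le0$ on $\partial O$ and $Lg\ge0$ on $\{g>0\}$, then $g\le0$.*

Otherwise, for small $\tau>0$, the function $g+\tau|y|^2$ has an interior maximum at a point where $g>0$. Then (T3) gives $Lg\le-\tau$ on a subset of $\{g>0\}$ of positive measure.

For $y_0\in\Omega^*$, define the sections $\Sigma_t$ by
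$$d(y)=w(y)-w(y_0)-Dw(y_0)\cdot(y-y_0),\qquad \Sigma_t=\{d\le t\}.$$

**Lemma 5.2.** *Suppose $\Sigma_t\subset\Omega^*\cap B_R(y_0)$ and $0<s<t/2$. Let $T\ge0$ be $C^{1,1}$ near $\Sigma_t$, with $LT\le4T$. Then*
$$\min_{\Sigma_{t/2}}T\ge c\min_{\Sigma_s}T,\qquad c=c(s,t,R,\kappa,\Lambda)>0.$$

*Proof.* On $O=\{s<d<t\}$, convexity gives $|Dd|\ge s/R$. Put
$$K=\frac{\Lambda R^2}{\kappa s^2},\qquad \eta=e^{-Kd}-e^{-Kt}.$$
In both cases of (5),
$$L\eta=Ke^{-Kd}\big(K|Dd|_G^2-Lw\big)\ge0\quad\text{in }O.$$
Let $\psi=\eta^pe^{3|y-y_0|^2}$ with $p=1+18R^2$. Writing $\xi=D\eta/\eta$ and $\zeta=6(y-y_0)$, we get
$$\frac{L\psi}{\psi}\ge p(p-1)|\xi|_G^2+2p\,\xi\cdot G\zeta+|\zeta|_G^2+6\ge6-\frac{|\zeta|_G^2}{p-1}\ge4.$$
So $g=e^{-3R^2}(\min_{\Sigma_s}T)\,\psi-T$ satisfies $Lg\ge4g$ in $O$ and $g\le0$ on $\partial O$. Hence $g\le0$. This proves the lemma with $c=e^{-3R^2}(e^{-Kt/2}-e^{-Kt})^p$. ∎

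**Lemma 5.3.** *Let $z$ be $w$ minus a quadratic polynomial. For a unit vector $e$ and $h>0$, put*
$$Z_h^\pm(y)=\frac{z(y)-z(y\mp he)}h.$$
*Work on an open set where $y,\ y\pm he\in\Omega^*$. Suppose $v\in C^{1,1}$ satisfies $Lv\le0$ and $|DZ_h^\pm|^2\le v$. Then*
$$T=(Z_h^+)_+^2+(Z_h^-)_+^2+v$$
*satisfies $LT\le4T$. As $h\to0$, the sum of the first two terms tends to $z_e^2$ locally uniformly.*

*Proof.* By (4), $LZ_h^\pm\le0$. So $LT\le2|DZ_h^+|^2+2|DZ_h^-|^2\le4v\le4T$. The last claim holds because $Z_h^\pm\to\pm z_e$. ∎

## 6. Proof of Theorem 2

On the regular set $\mathcal R$, put $N=D^2f\ge0$ and $\hat N=N(N+\delta I)^{-1}$. For a unit vector $e$ and $b\in\mathbb R$, define
$$q_{e,b}=(f_e-b)^2+4\,e\cdot\hat Ne .$$
The first term detects jumps of $Df$ across the singular set.

**Claim.** *Either $q_{e,b}\equiv0$ on $\mathcal R$, or $q_{e,b}$ has a positive lower bound on $\mathcal R\cap\Omega'$ for each $\Omega'\Subset\Omega$.*

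Fix $x_*\in\Omega$ and take $\mathcal B=B_{3r}(x_*)\Subset\Omega$. Let $C_0$ be the Lipschitz constant of $U$ on $\mathcal B$. Put $t=\delta r^2/2$ and $\rho=\min\{r,t/(8C_0)\}$.

Suppose $q_{e,b}(x_0)>0$ for some $x_0\in\mathcal R\cap B_\rho(x_*)$. We will show that $q_{e,b}$ has a positive lower bound on $\mathcal R\cap B_\rho(x_*)$. This proves the claim, because $\mathcal R$ is dense and $\Omega$ is connected.

Take sections at $y_0=DU(x_0)$. With $x=Dw(y)$, uniform convexity of $U$ gives
$$d(y)=U(x_0)-U(x)-y\cdot(x_0-x)\ge\tfrac\delta2|x-x_0|^2 .$$
So $\Sigma_t\subset\partial U(\overline{B_r(x_0)})$ is a compact subset of $\Omega^*$. Also $d(y)\le2C_0|x-x_0|$ on $\Omega^*$, so $\partial U(B_\rho(x_*))\subset\Sigma_{t/2}$.

Let $z=w-\frac\Lambda2|y|^2+\Lambda b\,e\cdot y$. Since $-\Lambda I\le D^2z\le0$, we have $|D^2z\,e|^2\le-\Lambda z_{ee}$. Put
$$v_h(y)=\frac\Lambda{h^2}\big(2z(y)-z(y+2he)-z(y-2he)\big).$$
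For small $h$, (4) gives $Lv_h\le0$ near $\Sigma_t$. Moreover, for a.e. $y$,
$$v_h(y)=\frac\Lambda{h^2}\int_{-2h}^{2h}(2h-|\tau|)(-z_{ee})(y+\tau e)\,d\tau\ \ge\ \frac1h\int_{-h}^h|D^2z(y+\tau e)e|^2d\tau\ \ge\ |DZ_h^\pm(y)|^2 .$$
So Lemma 5.3 produces $T_h\ge0$ with $LT_h\le4T_h$.

At $y=DU(x)$ with $x\in\mathcal R\cap\mathcal B$, we have $z_e=-\Lambda(f_e-b)$ and $D^2z=-\Lambda\hat N$. Therefore
$$T_h(DU(x))\to\Lambda^2q_{e,b}(x)\quad\text{as }h\to0,$$
locally uniformly on $\mathcal R\cap\mathcal B$.

The sections $\Sigma_s$ shrink to $y_0$ as $s\to0$. So for a fixed small $s$, the minimum of $T_h$ on $\Sigma_s$ stays bounded away from zero as $h\to0$. Apply Lemma 5.2 and let $h\to0$. This proves the claim.

Now let $E$ be the subspace of vectors $e$ for which $f_e$ is a.e. constant. Since $f$ is locally Lipschitz, the first assertion of the theorem holds, and $N$ vanishes on $E$.

Suppose there are points $x_k\in\mathcal R\cap\Omega'$ and unit vectors $e_k\perp E$ with $e_k\cdot N(x_k)e_k\to0$. Pass to a subsequence with $e_k\to e$ and $f_e(x_k)\to b$. Since $0\le\hat N\le I$ and $\hat N\le\Lambda N$, we get $q_{e,b}(x_k)\to0$. By the claim, $e\in E$, a contradiction.

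Thus $N\ge c\,\Pi$ a.e. in $\Omega'$. The singular part of the distributional Hessian of $f$ is nonnegative, so $D^2f\ge c\,\Pi$. ∎

## 7. Proof of Theorem 3

Take $\mathcal B=\mathbb R^n$, so that $\Omega^*=\mathbb R^n$. After translating and subtracting an affine function, we may assume that $0\in\mathcal R$, $U(0)=0$ and $DU(0)=0$. Then $D^2w(0)\ge2mI$ for some $m>0$.

### Step 1: quadratic growth

Put $K=9\Lambda^2/(2\kappa m^2)$ and $b=\sqrt{\Lambda/K}$. Choose $\sigma>0$ with $K(2b\sigma+\sigma^2)<m$. We claim that $U\le1$ on $\overline{B_\sigma}$.

If not, the convex set $\{U\le1\}$ lies in a half-space $\{x\cdot e\le\sigma\}$ with $|e|=1$. Put
$$W(y)=U(Dw(y))=y\cdot Dw(y)-w(y)\ge0,\qquad O=\{W<1\}.$$
The set $O$ is bounded and open, it contains $0$, and $w_e\le\sigma$ on $\overline O$.

We approximate $w_e$, $w_{ee}$ and $W$ by
$$p_h=\frac{w(y+he)-w(y)}h,\qquad s_h=\frac2{h+h^2}\Big(p_h+\frac{w(y-h^2e)-w(y)}{h^2}\Big),$$
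$$W_h=\frac1h\Big(w(y)-\frac{w((1-h)y)}{1-h}\Big).$$
By (4),
$$Lp_h\ge0,\qquad Ls_h\ge0,\qquad LW_h\le Lw .$$
Since $0\le w_{ee}\le\Lambda$, we also have
$$s_h\le\Lambda,\qquad s_h\le2\partial_ep_h+\Lambda h .$$
As $h\to0$, we have $p_h\to w_e$ and $W_h\to W$ uniformly on $\overline O$, and $s_h(0)\to w_{ee}(0)\ge2m$.

Consider the Bernstein-type function
$$\Psi=s_h-m-\Lambda W_h+K\big[(p_h+b)_+^2-(\sigma+b)^2\big].$$
The bracket is at most $o(1)$ on $\overline O$. So for small $h$ we have $\Psi<0$ on $\partial O$, while $\Psi(0)>0$ by the choice of $\sigma$.

On $\{\Psi>0\}$ we have $s_h\ge m-o(1)$, and hence $\partial_ep_h\ge m/3$. There we also have $p_h+b>0$, since otherwise $\Psi\le\Lambda-m-Kb^2+o(1)<0$. Thus, on $\{\Psi>0\}$,
$$L\Psi\ge-\Lambda\,Lw+2K|Dp_h|_G^2 .$$
If $Lw=0$, the right side is nonnegative. Otherwise, by (5), it is at least $-\Lambda^2+2K\kappa m^2/9=0$. This contradicts the weak maximum principle, and the claim follows.

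The rescalings $R^{-2}U(Rx)$ have the same constants $m,\kappa,\Lambda$. Applying the claim to them gives
$$\tfrac\delta2|x|^2\le U(x)\le\sigma^{-2}|x|^2\quad\text{on }\mathbb R^n. \tag{7}$$

### Step 2: a supersolution from an extreme Hessian

Let $\mathcal H$ be the closure of $\{M(y):y\text{ good}\}$. Choose $H\in\mathcal H$ maximizing the Hilbert–Schmidt norm $|H+I|$, and put $P=H+I\ge I$. Expanding $|P+(M-H)|^2\le|P|^2$ gives
$$|M-H|^2\le2\operatorname{tr}P(H-M)\qquad\text{for }M\in\mathcal H. \tag{8}$$
Let $z=w-\frac12y\cdot Hy$, and define
$$g_h(y)=\frac1{h^2|B_2|}\int_{B_2}\big(z(y)-z(y+hP^{1/2}\zeta)\big)\,d\zeta .$$
By (4), $Lg_h\le0$. At every good point, Taylor's formula gives
$$g_h(y)\to c_n\operatorname{tr}P(H-M(y))\quad\text{as }h\to0, \tag{9}$$
where $c_n>0$ is a dimensional constant.

By Green's formula,
$$g_h(y)=\int_{B_2}\omega(\zeta)\operatorname{tr}P\big(H-M(y+hP^{1/2}\zeta)\big)\,d\zeta,$$
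where $\omega\ge0$ is a fixed integrable kernel with a positive lower bound on $B_1$. Since $P^{1/2}B_1\supset B_1$, (8) gives
$$g_h(y)\ge\frac c{|B_h|}\int_{B_h(y)}|D^2z|^2 .$$
Apply Morrey's inequality with exponent $2n$ to $Dz$, and use that $D^2z$ is bounded. For any unit vector $e$, this yields $|DZ_h^\pm|^2\le Cg_h^{1/n}$. So for each $\tau>0$ there is $C_\tau$, independent of $h$, with
$$|DZ_h^\pm|^2\le\tau+C_\tau g_h .$$
By Lemma 5.3,
$$T_h=(Z_h^+)_+^2+(Z_h^-)_+^2+\tau+C_\tau g_h\quad\text{satisfies}\quad LT_h\le4T_h. \tag{10}$$
The same construction applies to every rescaling $R^{-2}w(Ry)$, with the same $H$ and $C_\tau$.

### Step 3: the blow-down is quadratic

By (7), there are $R_k\to\infty$ such that $R_k^{-2}U(R_kx)$ converges locally uniformly to a convex function $U_\infty$ satisfying (7). The functions $w_k=R_k^{-2}w(R_k\,\cdot)$ converge in $C^1_{\rm loc}$ to $w_\infty=U_\infty^*$. Since $w_\infty\ge\sigma^2|y|^2/4$, its sections are compact. Put $z_k=w_k-\frac12y\cdot Hy$ for $k\le\infty$.

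Let $x_0$ be a point of differentiability of $U_\infty$, and let $y_0=DU_\infty(x_0)$. We claim that $x_0=Hy_0$.

If not, then $\partial_ez_\infty(y_0)\ne0$ for some unit vector $e$. Let $\Sigma^k_s$ denote the sections of $w_k$ at $y_0$. As $s\to0$, the sets $\Sigma^\infty_s$ shrink to $\partial U_\infty(x_0)=\{y_0\}$. So we can fix $s,\mu>0$ with $(\partial_ez_\infty)^2\ge2\mu$ on $\Sigma^\infty_{2s}$. Then fix $t>2s$ and $R$ with
$$0\in\Sigma^\infty_{t/4},\qquad \Sigma^\infty_{2t}\subset B_R(y_0).$$
By convexity and convergence, for large $k$ we have $\Sigma^k_t\subset B_R(y_0)$ and $(\partial_ez_k)^2\ge\mu$ on $\Sigma^k_s$.

Given $\tau>0$, choose a good point $y_*$ of $w$ with
$$c_nC_\tau\operatorname{tr}P(H-M(y_*))\le\tau.$$
This is possible because $H\in\mathcal H$. For large $k$, the point $y_*/R_k$ lies in $\Sigma^k_{t/2}$.

Apply Lemma 5.2 to the function (10) built from $w_k$. Evaluate at $y_*/R_k$ and let $h\to0$. By (9),
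$$R_k^{-2}z_e(y_*)^2+2\tau\ \ge\ c(s,t,R,\kappa,\Lambda)\,\mu .$$
The right side is positive and independent of $k$ and $\tau$. Letting $k\to\infty$ and then $\tau\to0$ gives a contradiction.

Thus $x=H\,DU_\infty(x)$ for a.e. $x$. It follows that $H$ is invertible and $U_\infty=\frac12x\cdot H^{-1}x$. So $u$ has a quadratic blow-down, and by (T2) it is a quadratic polynomial. ∎
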